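\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\newcommand{\ra}{\rightarrow}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{Interpolating pointed curves of genus seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero.
Let $\cT$ denote the moduli space of tetragonal curves of genus seven with
seven unordered marked points. Consider K3 surfaces $S$ with lattice polarization
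\begin{equation} \label{eqn:lattice}
\Lambda=\begin{array}{r|ccc}
  & f & C & R \\
\hline
f & 4 & 8 & 6 \\
C & 8 & 12 & 7 \\
R & 6 & 7 & -2
\end{array}
\end{equation}
where $C$ is a smooth ample curve, $C-f$ is the class of an elliptic fibration,
and $R$ is a section of this fibration transverse to $C$.
Write $\cP_{\Lambda}$ for the moduli space of the pairs $(S,C)$. We have a
morphism of $24$-dimensional spaces
$$\begin{array}{rcl}
\varphi_{\Lambda}:\cP_{\Lambda} & \ra & \cT \\
(S,C) & \mapsto & (C;C\cap R).
\end{array}$$

Hassett and Tschinkel \cite[Thm.~9]{HT} showed that $\varphi_{\Lambda}$ has
degree one. Concretely, seven generic points on the octic model $C\subset\bP^3$
are cut out by a unique rational curve $R$ that is parametrized compatibly with
the $g^1_4$ and lies on a quartic surface with $C$. They were motivated by
sections of quartic del Pezzo fibrations \cite{HTdP}.
Their proof, the only one we know of, passes through genus eleven. It specializes
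Mukai's construction \cite{Mukai} to reducible pentagonal curves, counts conics on
the quintic del Pezzo threefold, controls degenerations of quartic surfaces,
and excludes ramification by a computation with an example over $\bQ$.

In this note we find $R$ and $S$ by solving fifteen linear equations in fifteen
unknowns. The equations are independent because three faces of a tetrahedron
do not lie in a pencil. Theorem~\ref{theo:main} gives existence and uniqueness
for {\em every} tetragonal curve of genus seven embedded by its adjoint series,
with uniqueness among all quartics, singular or not.
Theorem~\ref{theo:degree} shows that $S$ is smooth when $C$ is generic, and that
$\deg(\varphi_{\Lambda})=1$. No result of \cite{HT} is used. We do not address the
enumerative problems on the orthogonal Grassmannian also treated there.

Two ingredients are borrowed. The equations of $C$ in Section~\ref{S:GB} are
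well known; we follow B\"ohning, von Bothmer, and Casnati \cite[\S 3]{BBC}.
The surfaces $S_G$ below and the use of Lagrange interpolation come from
\cite[\S 7.2]{HT}, where they give fourteen linear equations for the
{\em first-order deformations} of a given solution. Our observation is that the
equations for the solution itself are already linear, once an evident factor is
removed from each.

\section{Geometric background}
\label{S:GB}

Throughout, $C$ is a smooth curve of genus seven with a morphism $\pi:C\ra\bP^1$
of degree four, embedded in $\bP^3$ by the adjoint series $|K_C-g^1_4|$.
We use coordinates $[t,t']$ on $\bP^1$ and usually set $t'=1$.

\begin{prop} \label{prop:model}
The homogeneous ideal of $C$ is generated by the $2\times 2$ minors of a matrix
$$M=\begin{pmatrix} x_0 & x_1 \\ A_1 & B_1 \\ A_2 & B_2 \end{pmatrix},$$
where $x_0,x_1$ are independent linear forms and the $A_m,B_m$ are quadratic forms.
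The graph of $\pi$ in $\bP^1\times\bP^3$ is the complete intersection of
$$L=tx_0+x_1, \quad F_1=tA_1+B_1, \quad F_2=tA_2+B_2.$$
\end{prop}

\begin{proof}
A smooth nondegenerate octic on a quadric surface has genus $0$, $5$, $8$, or $9$,
so $C$ lies on no quadric. Since $h^0(\cO_C(3))=18$, it lies on two independent
cubics. These are irreducible, so they meet in $C$ and a line
$\ell=\{x_0=x_1=0\}$. The liaison formula
$\omega_C\simeq\cO_C(2)(-C\cap\ell)$ shows that the planes through $\ell$ cut out
the $g^1_4$; choose $x_0,x_1$ so that $\pi=-x_1/x_0$.

Write the cubics as $x_0B_m-x_1A_m$. Then $M$ has rank one on $C\setminus\ell$.
By the Hilbert--Burch theorem, its minors generate the saturated ideal of a
Cohen--Macaulay curve of degree eight, which must be $C$.
As $C$ is smooth, $M$ is nowhere zero. Hence $\{L=F_1=F_2=0\}$ projects
isomorphically onto $C$, and $t=\pi$ on it.
\end{proof}

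We identify $C$ with this graph, and write $A=(A_1,A_2)$ and $F=(F_1,F_2)$.
Let $u$ and $v$ be the columns of $M$, so that the minors are the entries of the
cross product $u\times v$. The quartics containing $C$ have equations
\begin{equation} \label{eqn:quartic}
g\cdot(u\times v)=0, \quad g=(a,-H_1,-H_2),
\end{equation}
where $a\in k$ and $H=(H_1,H_2)$ is a pair of linear forms.

For a pair of linear forms $G\in\bA^8$, consider
$$S_G=\{F+LG=0\}\subset\bP^1\times\bP^3.$$
This surface contains $C$ as the ample divisor $\{L=0\}$. It is therefore smooth
along $C$ and has finitely many singular points. Its two equations are linear in
$t$, and eliminating $t$ gives the quartic (\ref{eqn:quartic}) with $(a,H)=(1,G)$.
Thus $S_G$ projects isomorphically onto this quartic, provided it contains no
{\em horizontal line} $\bP^1\times\{y\}$.

\section{Interpolating seven points}
\label{S:linear}

Let $C^{\circ}=C\cap\{x_0\neq0\}$ and represent each $c\in C^{\circ}$ by the
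vector in $k^4$ with $x_0=1$. Then
\begin{equation} \label{eqn:onC}
L(t,c)=t-\pi(c), \quad F(t,c)=(t-\pi(c))A(c).
\end{equation}
Let $F(t;x,y)$ be the symmetric bilinear map to $k^2$ with $F(t;x,x)=F(t,x)$.

Fix $p=(c_1,\ldots,c_7)\in(C^{\circ})^7$ with the $r_j=\pi(c_j)$ distinct.
For $s\in k^7$ set
$$x_s(t)=\sum_j\frac{s_jc_j}{t-r_j}, \qquad \Pi(t)=\prod_j(t-r_j).$$
The products $\Pi x_s$ are precisely the vectors of polynomials of degree at most
six whose value at each $r_j$ is a multiple of $c_j$. Define
$$\lambda(s)=\sum_j s_j, \qquad
e_j(s,H)=s_jA(c_j)+2\sum_{l\neq j}s_l\frac{F(r_j;c_j,c_l)}{r_j-r_l}+H(c_j)\in k^2.$$
These expressions are {\em linear} in $(s,H)\in k^7\oplus k^8$.

\begin{prop} \label{prop:residues}
We have
$$L(t,x_s(t))=\lambda(s), \qquad
F(t,x_s(t))+H(x_s(t))=\sum_j\frac{s_j\,e_j(s,H)}{t-r_j}.$$
\end{prop}

\begin{proof}
Equation (\ref{eqn:onC}) gives the first identity, and also
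$$F(t,x_s(t))=\sum_j\frac{s_j^2A(c_j)}{t-r_j}
+2\sum_{j<l}\frac{s_js_lF(t;c_j,c_l)}{(t-r_j)(t-r_l)}.$$
So the two sides of the second identity vanish at infinity, have at worst simple
poles, and have the same residues.
\end{proof}

\begin{prop} \label{prop:invertible}
For generic $p\in C^7$, the linear map
$$(\lambda,e_1,\ldots,e_7):k^{15}\ra k^{15}$$
is invertible.
\end{prop}

\begin{proof}
Group the first six indices into the pairs $\{2i-1,2i\}$, $i=1,2,3$, and write
$j'$ for the partner of $j$. We specialize to a point $p\in(C^{\circ})^7$ where
\begin{enumerate}
\item[(a)] $r_{2i-1}=r_{2i}$ for each $i$, while $r_2,r_4,r_6,r_7$ are distinct;
\item[(b)] the vectors $\nu_i=F(r_{2i};c_{2i-1},c_{2i})\in k^2$ are pairwise
independent;
\item[(c)] the triples $\{c_{2i-1},c_{2i},c_7\}$ span three planes, whose
equations $h_i$ are linearly independent.
\end{enumerate}

First we check that such a point exists. A generic fiber
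$\pi^{-1}(r)=\{a_1,a_2,a_3,a_4\}$ is the complete intersection of two conics in
the plane $L(r,x)=0$, so no three of its points are collinear. Take the pairs to
be $\{a_2,a_3\}$, $\{a_1,a_3\}$, $\{a_1,a_2\}$, and take $c_7$ off this plane.
Then (c) holds, as the planes are three faces of a tetrahedron. We have
$$F(r,y_1a_1+y_2a_2+y_3a_3)=2(y_2y_3\nu_1+y_1y_3\nu_2+y_1y_2\nu_3).$$
The $\nu_i$ span $k^2$ because the two conics are independent. Evaluating at $a_4$
gives a relation among them with all coefficients nonzero, whence (b).
Now move the three pairs into three different fibers, which is possible as $\pi$
is \'etale over $r$. This achieves (a) and preserves the open conditions (b) and (c).

Substitute $s_j=(r_j-r_{j'})\sigma_j$ for $j\le6$, an invertible change of
variables for generic $p$. The matrix of our map in the new variables is regular
at the special point, so it suffices to show that it has no kernel there.
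At that point $\lambda=s_7$, and the equations of the kernel become
$$s_7=0, \qquad H(c_7)=0, \qquad
H(c_j)=2\sigma_{j'}\nu_i \quad\text{for } j\in\{2i-1,2i\}.$$
Thus the linear form $\det(\nu_i,H)$ vanishes at $c_{2i-1}$, $c_{2i}$, and $c_7$,
and is a multiple of $h_i$. By (b), the $\nu_i$ satisfy a linear relation with all
coefficients nonzero, and hence so do these three forms. By (c), all three forms
vanish. It follows that $H=0$, and then $\sigma_1=\cdots=\sigma_6=0$.
\end{proof}

For generic $p$, let $(s(p),G(p))$ denote the unique solution of
\begin{equation} \label{eqn:system}
\lambda=1, \quad e_1=\cdots=e_7=0.
\end{equation}
It depends rationally on $p$. Permuting the points permutes the $s_j(p)$ and
fixes $G(p)$. Since the $s_j(p)$ sum to one, this symmetry shows that they are
all nonzero for generic $p$.

\section{From linear equations to quartic surfaces}

\begin{theo} \label{theo:main}
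Suppose $C$ is a smooth curve of genus seven, $\pi:C\ra\bP^1$ has degree four,
and the adjoint series embeds $C$ in $\bP^3$. For generic $c_1,\ldots,c_7\in C$,
there is exactly one embedding
$$\varpi:\bP^1\hookrightarrow\bP^3, \quad \varpi(\pi(c_j))=c_j,$$
whose image $R$ cuts out the reduced scheme $\{c_1,\ldots,c_7\}$ on $C$ and lies
with $C$ on a quartic surface $S$. Moreover, $R$ has degree six and $S$ is unique.
\end{theo}

In \cite{HT} the condition on $C\cap R$ is carried by the entry $C\cdot R=7$ of
(\ref{eqn:lattice}); it is part of the definition of $\varphi_{\Lambda}$.

\begin{proof}
We start with existence. Take $s=s(p)$, $G=G(p)$, and $x=\Pi x_s$, regarded as a
vector of sextic binary forms. Proposition~\ref{prop:residues} gives
$$L(t,x(t))=\Pi(t), \qquad (F+LG)(t,x(t))=0.$$
By the first equation, $x$ can vanish only at the $r_j$; but
$x(r_j)=s_j\Pi'(r_j)c_j\neq0$. So $x$ defines a morphism $\varpi$ of degree six
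with $\varpi(r_j)=c_j$. Its graph $\Gamma$ lies on $S_G$, and meets
$C=S_G\cap\{L=0\}$ in the reduced divisor $\{\Pi=0\}$.
Existence follows once we know that $S_G$ projects isomorphically onto a quartic,
which is guaranteed by Lemma~\ref{lemm:lines} below.

We turn to uniqueness. Suppose $\varpi$ has the stated properties, is given by a
vector $x$ of binary forms of degree $d$, and has image on the quartic
(\ref{eqn:quartic}). The image spans $\bP^3$, so $d\ge3$.
Pull back $u$, $v$, and $g$ by $x$; note that $g$ remains nonzero.
Our hypotheses give
$$u\times v=\Pi\,n, \qquad tu+t'v=\Pi\,w, \qquad g\cdot n=0,$$
where $n$ and $w$ are vectors of binary forms and $n$ vanishes nowhere on $\bP^1$.
The degrees of the entries are
$$n:(4d-7,3d-7,3d-7), \quad w:(d-6,2d-6,2d-6), \quad g:(0,d,d).$$
Since $w\times v=tn$ and $u\times w=t'n$, the vector $w$ vanishes nowhere and
$w\cdot n=0$. Thus $w\times g$ is $n$ times a form of degree $1-d<0$, so
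$w\times g=0$. We conclude that $g=hw$ for a nonzero form $h$ of degree $6-d$.

The sextic vector $hx$ equals $\Pi x_s$ for some $s\neq0$, and the equation $g=hw$
reads
$$L(t,x_s(t))=a, \qquad F(t,x_s(t))+H(x_s(t))=0.$$
By Proposition~\ref{prop:residues}, $\lambda(s)=a$ and $e_j(s,H)=0$ whenever
$s_j\neq0$. If $s_j=0$ then $h(r_j)=0$, so $H(c_j)=0$ and $x_s(r_j)$ is a multiple
of $c_j$; hence $e_j(s,H)=2F(r_j;c_j,x_s(r_j))=0$ in this case too.
Proposition~\ref{prop:invertible} now gives
$$(s,H)=a\,(s(p),G(p)), \quad a\neq0.$$
So $\varpi$ and the quartic are the ones constructed above.
\end{proof}

\begin{lemm} \label{lemm:lines}
For generic $p\in C^7$, the surface $S_{G(p)}$ contains no horizontal line.
\end{lemm}

\begin{proof}
We first show that $p\mapsto G(p)$ is generically finite; for this we may assume
$k$ is uncountable. If not, then for very general $p$ the section $\Gamma$ of
$S_{G(p)}\ra\bP^1$ moves in a family over a curve $B$, because $\Gamma$ determines
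$p$ up to order. The generic fiber $X$ of $S_{G(p)}\ra\bP^1$ is a smooth curve of
genus one, as the surface has isolated singularities. It has a rational point and
is dominated by $B_{k(t)}$. By Chow's theorem \cite{Chow,Conrad}, if $J$ is an
abelian variety over $k$ then every quotient of $J_{k(t)}$ is defined over $k$.
Taking for $J$ the Jacobian of $B$, we get $X\simeq Y_{k(t)}$ for an elliptic
curve $Y$ over $k$.

The resulting map $S_{G(p)}\dashrightarrow Y$ is regular on the smooth locus, in
particular along $C$. It is constant on the rational curve $\Gamma$. It is not
constant on $C$, which has degree four over $\bP^1$. So a nonconstant map
$C\ra Y$ identifies $c_1$ and $c_2$. But $C$ has only countably many maps onto
curves of genus one, up to isomorphisms of the target, so this is impossible for
very general $p$.

Now a horizontal line $\bP^1\times\{y\}\subset S_G$ meets $\{L=0\}$ and is not
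contained in it. Thus $y\in C$ and $G(y)=-F(t,y)/L(t,y)$.
For given $y$, this confines $G$ to an affine subspace of dimension six.
For two distinct points $y$ it confines $G$ to a subspace of dimension four,
so the surfaces with two horizontal lines depend on at most $2+4=6$ parameters.
The $G(p)$ depend on seven. If the lemma failed, then $S_{G(p)}$ would contain
exactly one horizontal line, varying with $p$, and we would obtain a dominant map
$\Sym^7C\dashrightarrow C$. However, $\Sym^7C$ is birational to the Jacobian of
$C$, and an abelian variety dominates no curve of genus seven.
\end{proof}

\section{Smoothness and the degree of $\varphi_{\Lambda}$}

Recall that a generic tetragonal curve of genus seven has a unique $g^1_4$, and
that its adjoint series is very ample \cite[\S 3]{BBC}.

\begin{theo} \label{theo:degree}
If the pointed curve $(C,c_1,\ldots,c_7)$ is generic, then the quartic $S$ of
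Theorem~\ref{theo:main} is a smooth K3 surface with lattice polarization
(\ref{eqn:lattice}). The morphism $\varphi_{\Lambda}$ has degree one.
\end{theo}

\begin{proof}
Consider the pairs $(F,p)$ such that $\{L=F=0\}$ is a smooth curve and $p$ consists
of seven points on it for which the system (\ref{eqn:system}) is defined and
invertible. These form an irreducible variety, and every $C$ occurs by
Proposition~\ref{prop:model}. So it suffices to find one pair with $S_{G(p)}$ smooth.

Start with any $(F,p)$ as in Theorem~\ref{theo:main}. Replacing $F$ by $F+LG$
turns $e_j(s,H)$ into $e_j(s,H+\lambda(s)G)$, so we may assume $G(p)=0$.
Keep $p$ and the graph $\Gamma$ fixed, and replace $F_1,F_2$ by generic elements
of $H^0(\cI_{\Gamma}(1,2))$. The curve $\{L=F=0\}$ remains smooth and contains $p$.
The system remains invertible, and Proposition~\ref{prop:residues} shows that its
solution is unchanged. It remains to see that $\{F=0\}$ is now smooth.

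We claim that $\cI_{\Gamma}(1,2)$ is globally generated.
By adjunction, $\cO_C(1,1)=\omega_C$. A form of bidegree $(1,1)$ vanishing on
$\Gamma$ vanishes at seven generic points of the original curve $C$, hence on $C$.
It is then a multiple of $L$, since the fibers of $\pi$ span the planes
$L(r,x)=0$. As $L|\Gamma\neq0$, the restriction map
$$H^0(\cO_{\bP^1\times\bP^3}(1,1))\ra H^0(\cO_{\Gamma}(1,1))=H^0(\cO_{\bP^1}(7))$$
is an isomorphism of eight-dimensional spaces. Define $\cE$ by the exact sequence
$$0\ra\cE\ra H^0(\cO_{\bP^1}(1))\otimes\cO_{\bP^3}\ra\varpi_*\cO_{\bP^1}(1)\ra0.$$
We find $H^1(\cE(1))=H^2(\cE)=H^3(\cE(-1))=0$, so $\cE(2)$ is globally generated by
Castelnuovo--Mumford regularity. Locally over $\bP^3$, the ideal of $\Gamma$ is
generated by the ideal of $R$ and one equation linear in $t$. Thus the pullback of
$\cE$ surjects onto $\cI_{\Gamma}(1,0)$, and the claim follows.

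By Bertini's theorem, $\{F=0\}$ is smooth away from $\Gamma$. It is smooth along
$\Gamma$ because two generic sections of the globally generated rank-three bundle
$N_{\Gamma}^{\vee}(1,2)$ on a curve are everywhere independent.
The classes $f=\cO_S(0,1)$, $C=\cO_S(1,1)$, and $R$ have the intersection numbers
(\ref{eqn:lattice}). In particular, $\varphi_{\Lambda}$ is dominant.

Finally, enlarge $k$ if necessary and let $(S,C)\in\cP_{\Lambda}$ lie over a very
general point of $\cT$. Then $\Pic(S)=\Lambda$, as the two spaces have the same
dimension. The elliptic fibration $E=C-f$ induces $\pi$ on $C$. Since
$H^1(\cO_S(-E))=0$, the series $|f|$ restricts isomorphically to the adjoint series.
It has no base points on the ample curve $C$, hence no fixed curves, hence no base
points at all \cite[Cor.~3.2]{SD}. As $C$ lies on no quadric, $|f|$ maps $S$
birationally onto a quartic. This map is an isomorphism unless it contracts a
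$(-2)$-curve \cite[Thm.~6.1]{SD}. But if $\alpha f+\beta C+\gamma R$ is orthogonal
to $f$, then $\gamma$ is even and the square of the class is divisible by four.
So $S$ is a quartic surface, and the section $R$ of $E$ gives an embedding
$\varpi$ as in Theorem~\ref{theo:main}. By uniqueness, the fiber of
$\varphi_{\Lambda}$ is a single point.
\end{proof}

\end{document}
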